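\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heading}[1]{\par\bigskip\bigskip\noindent\underline{\bf #1}\par\nopagebreak\medskip}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\title{\bf Optimal positive Green currents on projective space and applications to distances between algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} {\small We determine the least constant $c$ such that every effective cycle of codimension $p$ and degree $d$ in $\PP^N(\C)$ has a positive Green current of mass at most $cd$. It is the mass of the Levine form of a linear subspace, and only multiples of linear subspaces are extremal. The construction works for all positive closed currents. Then the archimedean height pairing of two disjoint cycles is compared with their distance, with an error that does not depend on the degrees. A Liouville inequality for pairs of varieties over number fields follows.}

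\heading{\S\ 0. Introduction}

Let $V=\C^{N+1}$ carry the standard hermitian product. Let $\mu=dd^c\log\|x\|^2$ be the Fubini--Study form on $\PP^N=\PP(V)$, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Fix $1\le p\le N$. A closed current $T$ of type $(p,p)$ has a degree $\deg T=\int T\wedge\mu^{N-p}$. By a {\it Green current} for $T$ we mean a real current $g$ of type $(p-1,p-1)$ with
$$
dd^cg+T=\deg T\cdot\mu^p .
$$
Its {\it mass} is the number $\int g\wedge\mu^{N-p+1}$. The main example is the current of integration $T=\delta_Z$ of an effective cycle $Z$. Throughout, ``positive'' means weakly positive.

For a linear subspace, Levine wrote down a positive Green form ([Levine 60], [Stoll 69]). Its mass is
$$
c(N,p)=\sum_{i=1}^{p}\ \sum_{j=0}^{N-p}\frac1{i+j}.
$$
For arbitrary effective cycles, positive Green currents were studied by Bost, Gillet and Soul\'e ([Bost--Gillet--Soul\'e 94], \S\S\ 5, 6). They enter the theory of heights because positivity allows one to discard an integral, and the mass is the price paid. Dinh and Sibony based their theory of super-potentials on the same existence statement for positive closed currents, with mass bounded by a constant times the degree ([Dinh--Sibony 09], Theorem 2.3.1).

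What is the best constant? For $p=1$ and $p=N$ it is classical that the answer is $H_N=1+\frac12+\dots+\frac1N$. In the intermediate codimensions, beginning with curves in $\PP^3$, we know of no answer in the literature. We prove that Levine's constant always suffices:

\begin{claim}{Theorem 1}
Every positive closed $(p,p)$-current $T$ on $\PP^N$ has a positive Green current $g_T$ of mass $c(N,p)\deg T$. It depends linearly and $U(N+1)$-equivariantly on $T$, is smooth outside the support of $T$, and is strongly positive if $T$ is. It is an increasing limit of smooth positive forms $g_\tau$ with $dd^cg_\tau\le\deg T\cdot\mu^p$.
\end{claim}

For the proof we move along the straight segment from $\|x\|^2+\|y\|^2$ to $\|x-y\|^2$ in the cone of hermitian forms on $V\oplus V$. The usual transgression along this path has no sign. After a second differentiation it has one, and the initial term vanishes by the symmetry $y\mapsto-y$.

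The constant cannot be lowered, and the extremal cycles can be identified:

\begin{claim}{Theorem 2}
Let $Z\ne0$ be an effective cycle of codimension $p$. Then $Z$ has a positive Green current of mass smaller than $c(N,p)\deg Z$ if and only if its support is not a linear subspace.
\end{claim}

Now let $X,Y$ be nonzero effective cycles with disjoint supports. If $\dim X+\dim Y=N-1$, then $\int_Yg_X$ is the archimedean height pairing of $X$ and $Y$, suitably normalized (see [Gillet--Soul\'e 90], [Hain 90]). It is non-negative by theorem 1. Denote by $\dist(X,Y)$ the minimum of $\|x-y\|$ over all unit vectors $x,y$ representing points of $|X|$ and $|Y|$. The pairing detects this distance, however large the degrees are:

\begin{claim}{Theorem 3}
If $X,Y$ are as above and $\dim X+\dim Y=N-1$, then
$$
\int_Yg_X\ \ge\ -\log\dist(X,Y)^2-H_N .
$$
\end{claim}

Over a number field this has the following consequence. Here $h$ is the absolute projective height of Bost, Gillet and Soul\'e, recalled in \S\ 2.

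\begin{claim}{Corollary (Liouville inequality for cycles)}
Let $X,Y$ be nonzero effective cycles with disjoint supports in $\PP^N$ over a number field $K$. Then
$$
\frac1{[K:\Q]}\sum_{\sigma:K\to\C}\log\dist(X_\sigma,Y_\sigma)\ \ge\ -h(X)\deg Y-h(Y)\deg X-\frac\kappa2 ,
$$
where $\kappa=\log\big(\frac e2(\dim X+\dim Y+2)\deg X\deg Y\big)$. If $\dim X+\dim Y=N-1$, one may also take $\kappa=H_N$.
\end{claim}

The estimates of elimination theory ([Philippon 91], [Bost--Gillet--Soul\'e 94]) lead to inequalities of this kind with an error term $C(N)\deg X\deg Y$. Ours is logarithmic in the degrees, and independent of them in the case $\dim X+\dim Y=N-1$. We do not claim that $\kappa$, or the constant in theorem 3, is optimal.

Two of the tools are old. The reduction to the diagonal by means of the join is used for heights by Philippon and by Bost, Gillet and Soul\'e. The concavity of the Monge--Amp\`ere energy is standard in pluripotential theory. Interpolating between independent and equal variables, and differentiating twice in the presence of a symmetry, is familiar from Gaussian correlation inequalities. For plurisubharmonic functions it appears in [Barthe--Cordero-Erausquin 22].

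The sections are:

\S\ 1. The energy of a cycle.\\
\S\ 2. Facts about heights.\\
\S\ 3. Construction of the kernel.\\
\S\ 4. The existence theorem.\\
\S\ 5. Height pairing versus distance.

\heading{\S\ 1. The energy of a cycle}

We begin with the Monge--Amp\`ere energy; see [Guedj--Zeriahi 17] for background. Let $W$ be a complex vector space with a positive definite hermitian form $Q_0$, and put $\omega_0=dd^c\log Q_0$ on $\PP(W)$. Let $Z$ be an effective cycle of dimension $r-1\ge1$ in $\PP(W)$. A {\it potential} on $Z$ is a smooth real function $\varphi$ near $|Z|$ such that $\omega_\varphi=\omega_0+dd^c\varphi\ge0$. Its {\it energy} is
$$
E_Z(\varphi)=\sum_{i=0}^{r-1}\int_Z\varphi\;\omega_\varphi^{i}\wedge\omega_0^{r-1-i}.
$$
By Stokes' theorem we have
\begin{equation}\label{cocycle}
E_Z(\psi)-E_Z(\varphi)=\sum_{i=0}^{r-1}\int_Z(\psi-\varphi)\,\omega_\psi^{i}\wedge\omega_\varphi^{r-1-i},
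\end{equation}
and along a smooth path of potentials
\begin{equation}\label{derivative}
\frac d{dt}E_Z(\varphi_t)=r\int_Z\dot\varphi_t\;\omega_{\varphi_t}^{r-1}.
\end{equation}
So $E_Z$ is increasing, and $E_Z(\varphi+a)=E_Z(\varphi)+ar\deg Z$ for constants $a$. It is also concave: along a segment $\varphi_t=\varphi+tv$ its second derivative is $-r(r-1)\int_Zdv\wedge d^cv\wedge\omega_{\varphi_t}^{r-2}$.

If $Q$ is a positive semidefinite hermitian form without zeros on $|Z|$, then $\log(Q/Q_0)$ is a potential. We write $E_Z(Q)$ and $\omega_Q$ for its energy and its form. For a linear subspace $Z=\PP(W')$ one has
\begin{equation}\label{linear}
E_Z(Q)=\log\det(Q|_{W'}),
\end{equation}
the determinant being taken in a $Q_0$-orthonormal basis. Indeed both sides vanish at $Q_0$, and by (\ref{derivative}) both have derivative ${\rm tr}\big((Q|_{W'})^{-1}\dot Q|_{W'}\big)$.

\begin{claim}{Lemma 1}
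Let $Q\le Q'$ be two such forms, with $Q'$ positive definite. Then for every $z\in|Z|$
$$
E_Z(Q')-E_Z(Q)\ \ge\ \log\frac{Q'(z)}{Q(z)} .
$$
\end{claim}

\begin{pf}
Apply (\ref{derivative}) to the path $Q+t(Q'-Q)$. It is then enough to show
\begin{equation}\label{submean}
r\int_Z\frac PR\;\omega_R^{r-1}\ \ge\ \frac{P(z)}{R(z)}
\end{equation}
for hermitian forms $P\ge0$ and $R>0$. Choose $R$-orthonormal coordinates with $z=(1:0:\dots:0)$, and let $\zeta$ be the corresponding affine coordinate. Put
$$
v=P(1,\zeta),\qquad s=\log\|\zeta\|^2,\qquad \rho=\frac{e^s}{1+e^s}.
$$
Then $v\ge0$ is plurisubharmonic, $P/R=(1-\rho)v$, and $\omega_R=\rho\,dd^cs+d\rho\wedge d^cs$. Hence
$$
\omega_R^{r-1}\ \ge\ d(\rho^{r-1})\wedge d^cs\wedge(dd^cs)^{r-2}.
$$
The Lelong number of $Z$ at $z$ is at least one. So by the Lelong--Jensen formula ([Demailly], Chapter III, \S\ 6) the integral of $v\,d^cs\wedge(dd^cs)^{r-2}$ over $Z\cap\{\rho=a\}$ is at least $v(0)$, for almost all $a\in(0,1)$. The left side of (\ref{submean}) is therefore at least
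$$
r\,v(0)\int_0^1(1-a)\,d(a^{r-1})=v(0).
$$
This is the right side.
\end{pf}

\heading{\S\ 2. Facts about heights}

This section is needed only for the corollary. Its sources are [Bost--Gillet--Soul\'e 94], [Philippon 91] and [Zhang 96].

Let $Z$ be an effective cycle of dimension $r-1$ in a projective space over a number field $K$. Let $\Phi_Z(\ell_1,\dots,\ell_r)$ be a Chow form of $Z$. It has degree $\deg Z$ in each of the linear forms $\ell_i$. At a finite place $v$, let $\|\Phi_Z\|_v$ be the largest absolute value of a coefficient. At an archimedean place put
$$
\log\|\Phi_Z\|_v=\EE\log|\Phi_Z(\ell_1,\dots,\ell_r)|_v-\gamma_r\deg Z .
$$
Here the $\ell_i$ are independent standard complex Gaussian linear forms, and $\gamma_r$ is the expectation of $\log|\det|$ for a standard complex Gaussian $r\times r$ matrix. With absolute values extending the usual ones of $\Q$, the {\it projective height} is
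$$
h(Z)=\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\log\|\Phi_Z\|_v .
$$
It vanishes on coordinate subspaces.

If $X,Y$ are cycles in $\PP(V)$, their {\it join} $X\#Y\subset\PP(V\oplus V)$ is the cycle whose affine cone is the product of the two affine cones. It has dimension $\dim X+\dim Y+1$ and degree $\deg X\deg Y$. We use three properties.

(A) $h(Z)\ge0$ ([Bost--Gillet--Soul\'e 94], \S\ 5.2).

(B) $h(X\#Y)=h(X)\deg Y+h(Y)\deg X$ (loc.\ cit., \S\ 4.2).

(C) Over $\C$, let $Q$ be a positive definite hermitian form. Define $\|\Phi_Z\|_Q$ as above, but with Gaussian linear forms of covariance $\EE|\ell(z)|^2=Q(z)$. If $Q_0$ is the standard form, then
$$
2\log\|\Phi_Z\|_Q-2\log\|\Phi_Z\|_{Q_0}=E_Z(Q)
$$
(loc.\ cit., \S\ 4.3, and [Zhang 96], \S\ 1).

The function $\Phi\mapsto\EE\log|\Phi|$ is continuous on nonzero polynomials of bounded degree. Hence (C) remains true for semidefinite $Q$ without zeros on $|Z|$.

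\heading{\S\ 3. Construction of the kernel}

On $W=V\oplus V$ consider the hermitian forms
$$
Q_t(x,y)=\|x\|^2+\|y\|^2-2t\,{\rm Re}\langle x,y\rangle,\qquad 0\le t\le1 .
$$
They are positive definite for $t<1$, and $Q_1=\|x-y\|^2$. Put
$$
\omega_t=dd^c\log Q_t,\qquad u_t=\frac{\partial}{\partial t}\log Q_t=-\frac{2\,{\rm Re}\langle x,y\rangle}{Q_t}.
$$
Then $\dot\omega_t=dd^cu_t$. Since $Q_t$ is affine in $t$, we also have $\dot u_t=-u_t^2$.

Let $\widetilde\PP$ be the blow-up of $\PP(W)$ along $\{x=0\}$ and $\{y=0\}$. It is a $\PP^1$-bundle
$$
\pi:\widetilde\PP\to\PP^N\times\PP^N,\qquad (x:y)\mapsto([x],[y]).
$$
We pull $\omega_t$ and $u_t$ back to $\widetilde\PP$. For $t,\tau<1$, integration along the fibres gives smooth forms
\begin{align*}
K_t&=\pi_*\big(\omega_t^{N+1}\big),\\
A_t&=(N+1)\,\pi_*\big(u_t\,\omega_t^N\big),\\
B_t&=(N+1)\,\pi_*\big(u_t^2\,\omega_t^N+N\,du_t\wedge d^cu_t\wedge\omega_t^{N-1}\big),\\
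G_\tau&=\int_0^\tau(\tau-t)\,B_t\,dt .
\end{align*}
The first has type $(N,N)$ and is closed. The others have type $(N-1,N-1)$. All are invariant under the diagonal action of $U(N+1)$.

The forms $K_t$ and $B_t$ are direct images of sums of products of semipositive $(1,1)$-forms, so they are strongly positive. Hence $G_\tau$ is strongly positive and increases with $\tau$. Over the complement of the diagonal $\Delta\subset\PP^N\times\PP^N$ the form $Q_1$ has no zeros. There $G_\tau$ converges, with all derivatives, locally uniformly as $\tau\to1$.

\begin{claim}{Lemma 2}
We have $A_0=0$, and $\dot A_t+B_t$ is $dd^c$-exact. Moreover
$$
dd^cG_\tau+K_\tau=K_0 .
$$
\end{claim}

\begin{pf}
The involution $\iota(x,y)=(x,-y)$ preserves $\omega_0$ and each fibre of $\pi$, and it changes the sign of $u_0$. So $A_0=0$. Next,
$$
\dot A_t=(N+1)\,\pi_*\big(-u_t^2\,\omega_t^N+N\,u_t\,dd^cu_t\wedge\omega_t^{N-1}\big).
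$$
The identity $u\,dd^cu=\frac12dd^c(u^2)-du\wedge d^cu$ gives the second assertion.

Finally $\dot K_t=dd^cA_t$. Therefore $\dot K_0=0$ and $\ddot K_t=-dd^cB_t$. Taylor's formula with integral remainder gives $K_\tau-K_0=-dd^cG_\tau$.
\end{pf}

For a positive closed $(p,p)$-current $T$ define
$$
T_\tau=(pr_2)_*(K_\tau\wedge pr_1^*T),\qquad g_{T,\tau}=(pr_2)_*(G_\tau\wedge pr_1^*T).
$$
These are smooth positive forms of types $(p,p)$ and $(p-1,p-1)$. They are strongly positive if $T$ is.

\begin{claim}{Lemma 3}
$T_0=\deg T\cdot\mu^p$, and $T_\tau\to T$ weakly as $\tau\to1$.
\end{claim}

\begin{pf}
On $\PP(W)=\PP^{2N+1}$ the forms $\omega_\tau^{N+1}$ are positive, closed and of degree one. Let $D$ be the $N$-dimensional linear subspace $\{x=y\}$. Outside $D$ the form $\omega_1$ is the pullback of $\mu$ under $(x:y)\mapsto[x-y]$. So there $\omega_\tau^{N+1}$ tends locally uniformly to $\omega_1^{N+1}=0$. Any weak limit is thus a positive closed current of degree one and bidimension $(N,N)$ supported on $D$. By the support theorem it equals $\delta_D$.

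The subspace $D$ does not meet the centres of the blow-up, and $\pi$ maps it isomorphically onto $\Delta$. Hence $K_\tau\to\delta_\Delta$. In particular $K_0$ is cohomologous to $\Delta$. As $K_0$ is invariant under $U(N+1)\times U(N+1)$, we get
$$
K_0=\sum_{i=0}^N pr_1^*\mu^i\wedge pr_2^*\mu^{N-i}.
$$
This gives the formula for $T_0$. It also shows that all $T_\tau$ have degree $\deg T$.

For a smooth test form $\alpha$ we have $T_\tau(\alpha)=T(R_\tau\alpha)$, where $R_\tau\alpha=(pr_1)_*(K_\tau\wedge pr_2^*\alpha)$. We know that $R_\tau\alpha\to\alpha$ weakly. The operators $R_\tau$ commute with $U(N+1)$, whose isotypic components in the space of forms are finite dimensional. So the convergence is uniform if $\alpha$ lies in a finite sum of such components. These $\alpha$ are dense among continuous forms, and the positive currents $T_\tau$ have constant degree. Hence $T_\tau\to T$.
\end{pf}

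\begin{claim}{Lemma 4}
Let $X,Y$ be effective cycles with $\dim X+\dim Y=N-1$. Then for $\tau<1$
$$
\int_Yg_{X,\tau}=\int_{X\times Y}G_\tau=-E_{X\#Y}(Q_\tau).
$$
\end{claim}

\begin{pf}
The first equality holds by definition. The join has dimension $N$ and is the birational image of $\pi^{-1}(X\times Y)$. Put $e(t)=E_{X\#Y}(Q_t)$. By (\ref{derivative}), $e'(t)=\int_{X\times Y}A_t$. Lemma 2 gives $e'(0)=0$ and $e''(t)=-\int_{X\times Y}B_t$. Since $e(0)=0$, Taylor's formula yields the claim.
\end{pf}

\heading{\S\ 4. The existence theorem}

It remains to compute the mass. Let $L,\Lambda\subset\PP^N$ be linear subspaces of dimensions $N-p$ and $p-1$. Choose an orthonormal basis of the cone over each, and let $[L,\Lambda]\in[0,1]$ be the absolute value of the determinant of these $N+1$ vectors. The determinant of $Q_1$ on the cone over $L\#\Lambda$ is $[L,\Lambda]^2$. So lemma 4 and (\ref{linear}) show that
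\begin{equation}\label{angle}
\int_\Lambda g_{L,\tau}\ \nearrow\ -\log[L,\Lambda]^2\qquad(\tau\to1).
\end{equation}

\begin{claim}{Lemma 5}
The mass of $g_{T,\tau}$ is $c_\tau\deg T$, where $c_\tau$ is independent of $T$ and increases to $c(N,p)$.
\end{claim}

\begin{pf}
The form $(pr_1)_*(G_\tau\wedge pr_2^*\mu^{N-p+1})$ is $U(N+1)$-invariant, hence equal to $c_\tau\mu^{N-p}$ for a constant $c_\tau$. Pairing it with $T$ gives the first assertion.

Now take $T=\delta_L$. The average of $\delta_\Lambda$ over the Grassmannian is $\mu^{N-p+1}$. By (\ref{angle}) and monotone convergence, $c_\tau$ increases to $-\EE\log[L,\Lambda]^2$.

We may take $\Lambda$ to be spanned by independent standard Gaussian vectors $a_1,\dots,a_p\in V$. Let $a_i'$ be their projections to the orthogonal complement of the cone over $L$, which has dimension $p$. Then
$$
[L,\Lambda]=\frac{\|a_1'\wedge\dots\wedge a_p'\|}{\|a_1\wedge\dots\wedge a_p\|}.
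$$
Let $b_k$ be the expectation of $\log\|a\|^2$ for a standard Gaussian vector $a\in\C^k$. It equals $\Gamma'(k)/\Gamma(k)$, so $b_{k+1}-b_k=1/k$. Gram--Schmidt orthogonalization gives
$$
-\EE\log[L,\Lambda]^2=\sum_{i=1}^p\big(b_{N+1-p+i}-b_i\big)=\sum_{i=1}^p\sum_{j=0}^{N-p}\frac1{i+j},
$$
which is $c(N,p)$.
\end{pf}

Putting the lemmas together we obtain:

\begin{claim}{Theorem 1}
The limit $g_T=\lim_{\tau\to1}g_{T,\tau}$ exists and is a positive Green current for $T$ of mass $c(N,p)\deg T$. It has all the properties listed in \S\ 0.
\end{claim}

\begin{pf}
The forms $g_{T,\tau}$ are positive and increasing, and their masses are bounded by lemma 5. The mass of a positive current dominates its total variation up to a constant. So the limit exists, is positive, and has the stated mass. By lemmas 2 and 3,
$$
dd^cg_{T,\tau}+T_\tau=\deg T\cdot\mu^p,\qquad T_\tau\ge0 .
$$
In the limit this is the Green equation. Linearity, equivariance and strong positivity pass to the limit. Smoothness outside the support follows from the smooth convergence of $G_\tau$ outside $\Delta$.
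\end{pf}

\begin{claim}{Theorem 2}
An effective cycle $Z\neq0$ of codimension $p$ has a positive Green current of mass smaller than $c(N,p)\deg Z$ if and only if $|Z|$ is not a linear subspace.
\end{claim}

\begin{pf}
Suppose first that $|Z|=L$ is linear. We may assume $Z=L$. Let $g$ be any positive Green current for $L$, and let $\varepsilon>0$. We have $[L,L^\perp]=1$. Let $S$ be the average of the currents $\delta_{kL^\perp}$ against a smooth probability density on $k\in U(N+1)$, supported near the identity. Then $S$ is a smooth, closed, strongly positive form of degree one. By (\ref{angle}), $\int g_L\wedge S<\varepsilon$ if the support is small enough.

The current $g-g_L$ is $dd^c$-closed, and $S-\mu^{N-p+1}$ is $dd^c$ of a smooth form. Hence
$$
\int(g-g_L)\wedge\mu^{N-p+1}=\int(g-g_L)\wedge S>-\varepsilon .
$$
So the mass of $g$ is at least $c(N,p)$.

Suppose now that $|Z|$ is not linear, and fix $0<\tau<1$. We claim that $g_{Z,\tau}$ restricts to a strictly positive volume form on every linear subspace $\Lambda$ of dimension $p-1$. Let $[y]\in\Lambda$. Since $\Lambda^\perp$ has codimension $p$, it does not contain $|Z|$. So there is a smooth point $[x]$ of $|Z|$ which is not orthogonal to $\Lambda$.

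Near $(x:y)$ the variety $M=\pi^{-1}(|Z|\times\Lambda)$ is smooth of dimension $N$, it is submersive over $\Lambda$, and $\omega_t$ is K\"ahler on it. If $\langle x,y\rangle\ne0$, we rescale $x$ so that this number is real; then $u_t\ne0$ at $(x:y)$. If $\langle x,y\rangle=0$, then $\langle x,\eta\rangle\ne0$ for some $\eta$ in the cone over $\Lambda$; then $du_t|_M\ne0$ at $(x:y)$. In both cases the integrand of $B_t$ is a strictly positive volume form on $M$ near $(x:y)$, for all $t\le\tau$. It is non-negative elsewhere. Integrating over the fibre of $M$ above $[y]$ proves the claim.

The pairs $([y],\Lambda)$ form a compact space and exhaust all tangent $(p-1)$-planes of $\PP^N$. Hence $g_Z\ge g_{Z,\tau}\ge\varepsilon\mu^{p-1}$ for some $\varepsilon>0$. Then $g_Z-\varepsilon\mu^{p-1}$ is a positive Green current of smaller mass.
\end{pf}

\heading{\S\ 5. Height pairing versus distance}

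Let $X,Y$ be nonzero effective cycles in $\PP^N$ with disjoint supports, so that $\dim X+\dim Y\le N-1$. Put $J=X\#Y$ and $r=\dim X+\dim Y+2$. The form $Q_1$ has no zeros on $|J|$. Therefore the linear projection
$$
f:|J|\to\PP^N,\qquad (x:y)\mapsto[x-y]
$$
is a finite morphism, and $\omega_1=f^*\mu$. Choose unit vectors $x,y$ realizing the distance and put $z_0=(x:y)$. Then
\begin{equation}\label{near}
\frac{Q_1(z_0)}{Q_0(z_0)}=\frac12\dist(X,Y)^2 .
\end{equation}

The involution $\iota$ preserves $J$ and $\omega_0$. Since $E_J$ is concave and increasing, it follows that
\begin{equation}\label{reflect}
E_J(\psi)\le E_J\Big(\frac{\psi+\iota^*\psi}2\Big)\le0\quad\hbox{for every potential with }\psi+\iota^*\psi\le0 .
\end{equation}
Write $w=2\,{\rm Re}\langle x,y\rangle/Q_0$. This function takes values in $[-1,1]$ and satisfies $\iota^*w=-w$ and $Q_t/Q_0=1-tw$.

\begin{claim}{Lemma 6}
(a) $E_J(Q_1)\le\log\dist(X,Y)^2+\log\big(\frac e2\,r\deg J\big)$.\\
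(b) If $\dim X+\dim Y=N-1$, then $E_J(Q_1)\le\log\dist(X,Y)^2+H_N$.
\end{claim}

\begin{pf}
(a) Put $m=r\deg J\ge2$ and $t=1-1/m$. Since $(1-tw)(1+tw)\le1$, we have $E_J(Q_t)\le0$ by (\ref{reflect}). Apply lemma 1 to $tQ_1\le Q_t=tQ_1+(1-t)Q_0$. This gives
$$
E_J(Q_1)+m\log t=E_J(tQ_1)\le\log\frac{tQ_1(z_0)}{Q_t(z_0)}\le\log\frac{tQ_1(z_0)}{(1-t)Q_0(z_0)} .
$$
Now use (\ref{near}) and the inequality $-(m-1)\log(1-1/m)\le1$.

(b) We cut off the singularity of $\varphi=\log(1-w)$. Given $\varepsilon>0$, choose a smooth convex function $\chi$ with $0\le\chi'\le1$ and
$$
\max(s,-\log2-\varepsilon)\le\chi(s)\le\max(s,-\log2).
$$
Put $\psi=\chi(\varphi)$. It is a potential, because
$$
\omega_\psi=(1-\chi')\,\omega_0+\chi'\,\omega_1+\chi''\,d\varphi\wedge d^c\varphi .
$$
For $|w|\le1$ one has $\max(1-w,\frac12)\max(1+w,\frac12)\le1$. So $E_J(\psi)\le0$ by (\ref{reflect}). The function $v=\psi-\varphi$ is non-negative. Keeping a single term in (\ref{cocycle}), we find
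\begin{equation}\label{oneterm}
-E_J(Q_1)\ \ge\ E_J(\psi)-E_J(\varphi)\ \ge\ \int_Jv\,f^*\mu^N .
\end{equation}

Define $\bar v(\xi)=\max\{v(z):f(z)=\xi\}$ on $\PP^N$. Every component of $J$ is finite and surjective over $\PP^N$. So $f$ is open and $\bar v$ is continuous. We have $dd^cv+f^*\mu=\omega_\psi\ge0$. Hence $dd^c\bar v+\mu\ge0$ outside the branch locus, and then everywhere by continuity of $\bar v$. The right side of (\ref{oneterm}) is at least $\int\bar v\,\mu^N$.

Apply theorem 1 to $T=\delta_\xi$ with $\xi=f(z_0)$. Here $p=N$ and $c(N,N)=H_N$. We get
$$
\int\bar v\,T_\tau-\int\bar v\,\mu^N=-\int dd^c\bar v\wedge g_{T,\tau}\le\int\mu\wedge g_{T,\tau}\le H_N .
$$
Let $\tau\to1$. With (\ref{near}) this yields
$$
\int\bar v\,\mu^N\ \ge\ v(z_0)-H_N\ \ge\ -\log\dist(X,Y)^2-\varepsilon-H_N .
$$
As $\varepsilon$ was arbitrary, (b) follows.
\end{pf}

Part (b) can be restated in terms of the height pairing:

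\begin{claim}{Theorem 3}
If $\dim X+\dim Y=N-1$, then $\int_Yg_X\ge-\log\dist(X,Y)^2-H_N$.
\end{claim}

\begin{pf}
The supports are disjoint, so we may let $\tau\to1$ in lemma 4. This gives $\int_Yg_X=-E_J(Q_1)$. Apply lemma 6 (b).
\end{pf}

We finish with the arithmetic application.

\begin{claim}{Corollary (Liouville inequality for cycles)}
Suppose that $X$ and $Y$ are defined over a number field $K$. Then, with $\kappa$ as in \S\ 0,
$$
\frac1{[K:\Q]}\sum_{\sigma:K\to\C}\log\dist(X_\sigma,Y_\sigma)\ \ge\ -h(X)\deg Y-h(Y)\deg X-\frac\kappa2 .
$$
\end{claim}

\begin{pf}
A Chow form of the cycle $f_*J$ is obtained by substituting the linear forms $\ell_i(x-y)$ into $\Phi_J$. This substitution has integer coefficients, so it does not increase the norm at a finite place.

If $\ell$ is a standard Gaussian linear form on $V$, then $\ell(x-y)$ has covariance $Q_1$. So at an archimedean place the norm of the new Chow form is $\|\Phi_J\|_{Q_1}$. Properties (A), (C) and (B) of \S\ 2 now give
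$$
0\le h(f_*J)\le h(X)\deg Y+h(Y)\deg X+\frac1{2[K:\Q]}\sum_\sigma E_{J_\sigma}(Q_1).
$$
By lemma 6, each term of the sum is at most $2\log\dist(X_\sigma,Y_\sigma)+\kappa$.
\end{pf}

{\bf Remark:} Each distance is at most $\sqrt2$. So the corollary also bounds $\dist(X_\sigma,Y_\sigma)$ from below for every single embedding $\sigma$.

\bigskip
\begin{center}
\underline{\bf References}
\end{center}

[Barthe--Cordero-Erausquin 22]\ \ F. Barthe, D. Cordero-Erausquin: A Gaussian correlation inequality for plurisubharmonic functions, preprint (2022)

[Bost--Gillet--Soul\'e 94]\ \ J.-B. Bost, H. Gillet, C. Soul\'e: Heights of projective varieties and positive Green forms, J. Amer. Math. Soc. 7, 903--1027 (1994)

[Demailly]\ \ J.-P. Demailly: Complex analytic and differential geometry, online book (2012)

[Dinh--Sibony 09]\ \ T.-C. Dinh, N. Sibony: Super-potentials of positive closed currents, intersection theory and dynamics, Acta Math. 203, 1--82 (2009)

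[Gillet--Soul\'e 90]\ \ H. Gillet, C. Soul\'e: Arithmetic intersection theory, Publ. Math. IH\'ES 72, 93--174 (1990)

[Guedj--Zeriahi 17]\ \ V. Guedj, A. Zeriahi: Degenerate complex Monge--Amp\`ere equations, EMS Tracts in Math. 26 (2017)

[Hain 90]\ \ R. Hain: Biextensions and heights associated to curves of odd genus, Duke Math. J. 61, 859--898 (1990)

[Levine 60]\ \ H. Levine: A theorem on holomorphic mappings into complex projective space, Ann. of Math. 71, 529--535 (1960)

[Philippon 91]\ \ P. Philippon: Sur des hauteurs alternatives I, Math. Ann. 289, 255--283 (1991)

[Stoll 69]\ \ W. Stoll: About the value distribution of holomorphic maps into the projective space, Acta Math. 123, 83--114 (1969)

[Zhang 96]\ \ S. Zhang: Heights and reductions of semi-stable varieties, Compositio Math. 104, 77--105 (1996)

\end{document}
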